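# Global rigidity of molecular graphs in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the graphs $G$ whose square $G^2$ is generically globally rigid in $\mathbb R^3$. This proves the Molecular Global Rigidity Conjecture and gives a deterministic polynomial-time test. On the way we prove Jacobs' conjecture that two vertices are linked in $G^2$ only if they lie in a common rigid subgraph. Both results hold for a wider class of frameworks that contains molecular and generic body-hinge frameworks.

## 1. Introduction

Graphs are finite and simple, and multigraphs are loopless. A *framework* $(H,p)$ is a graph $H$ with a map $p:V(H)\to\mathbb R^3$. It is *generic* if the coordinates of $p$ are algebraically independent over $\mathbb Q$. A map $q:V(H)\to\mathbb R^3$ is *equivalent* to $p$ if it gives every edge the same length. The framework is *globally rigid* if every equivalent $q$ is congruent to $p$, and $H$ is globally rigid if its generic frameworks are.

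The *square* $G^2$ joins all pairs of vertices at distance at most two in $G$. If $G$ is the bond graph of a molecule, the edge lengths of $G^2$ record its bond lengths and bond angles. Global rigidity of $G^2$ says that these data determine its shape.

For a multigraph $M$, let $5M$ be obtained by replacing each edge by five parallel copies. One calls $5M$ *highly 6-tree-connected* if

$$5\,e_M(\mathcal Q)\ \ge\ 6(|\mathcal Q|-1)+1\quad\text{for every partition $\mathcal Q$ of $V(M)$ with $|\mathcal Q|\ge2$.}\tag{$\star$}$$

Here $e_M(\mathcal Q)$ counts the edges between different classes.

### Previous results

- Katoh and Tanigawa [12] proved the Molecular Conjecture of Tay and Whiteley. With work of Jackson and Jordán [7], this determines when $G^2$ is rigid.
- Global rigidity was characterized for body-bar frameworks by Connelly, Jordán and Whiteley [2], and for generic body-hinge frameworks by Jordán, Király and Tanigawa [10]. Neither result covers molecules, where all hinges at an atom pass through one point.
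- The Molecular Global Rigidity Conjecture goes back to [2] and was formulated under that name by Jordán and Tanigawa [11]. In our notation, for $G$ of minimum degree at least two on at least five vertices, it says that $G^2$ is globally rigid exactly when it is 4-connected and $G$ satisfies $(\star)$. Jordán and Tanigawa proved necessity, and proved global rigidity when $G$ is 3-edge-connected.
- Recent sufficient conditions include the global rigidity of 5-connected $K_5$-covered graphs [8] and Cruickshank's vertex splitting theorem [3]. The molecular problem is still described as open in a paper of November 2026 [15].

### New results

**Theorem 1.** *Let $G$ be a connected graph on at least five vertices, and let $G^\circ$ be obtained by deleting the vertices that have degree one in $G$. Then $G^2$ is globally rigid in $\mathbb R^3$ if and only if $G^2$ is 4-connected and $G^\circ$ satisfies $(\star)$.*

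By the Tutte–Nash-Williams theorem, a connected $M$ satisfies $(\star)$ exactly when $5M$ has six edge-disjoint spanning trees after the deletion of any one edge. So the criterion can be tested in deterministic polynomial time.

The induction needs a more general statement. A *partitioned graph* $(G,\mathcal P)$ is a graph with a partition $\mathcal P$ of its vertex set. The classes are *bodies*, and edges between different bodies are *hinges*. The multigraph $G/\mathcal P$ has the bodies as vertices and the hinges as edges. Write $N[X]$ for $X$ together with its neighbours in $G$, and $K(Z)$ for the complete graph on $Z$. Put

$$H(G,\mathcal P)=\bigcup_{X\in\mathcal P}K(N[X]).$$

If all bodies are singletons, this is $G^2$. If the hinges are pairwise disjoint, it is a body-hinge graph.

**Theorem 2.** *Let $(G,\mathcal P)$ have at least five vertices, with $|N[X]|\ge3$ for every body $X$. Then $H(G,\mathcal P)$ is globally rigid in $\mathbb R^3$ if and only if it is 4-connected and $G/\mathcal P$ satisfies $(\star)$.*

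Theorem 1 follows by giving each vertex of degree at least two its own body and putting each vertex of degree one into the body of its neighbour. Then $H(G,\mathcal P)=G^2$ and $G/\mathcal P=G^\circ$.

Two vertices are *linked* if joining them does not raise the rank of the generic rigidity matrix. In a general graph, a linked pair need not lie in any rigid subgraph. Jacobs [9] proposed that this cannot happen in a square. Jackson and Jordán [6] stated this as a conjecture and showed that it implies the Molecular Conjecture. To my knowledge it has remained open.

**Theorem 3.** *For every partitioned graph, two vertices are linked in $H(G,\mathcal P)$ if and only if they lie in a common rigid subgraph. In particular, this holds in $G^2$ for every graph $G$.*

### Method

Our induction resembles the scheme Ross [14] used for periodic body-bar frameworks. There a sparsity count finds a body of small degree, which is split off to give a smaller multigraph in the same class. The inverse move, an edge pinch, is then justified in the induced bar-joint framework by a special placement of the new points.

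Here the count finds two adjacent bodies of degree two, as in [12]. Merging them splits off one of them in $G/\mathcal P$. For global rigidity the pinch must also exclude reflections. We show that it does so when the wrench transmitted through the two bodies is not a pure force. Theorem 3, proved by a similar induction, supplies such a wrench.

## 2. Quoted results

For $i\ne j$, let $R_{ij}$ be the linear functional $\dot p\mapsto(p_i-p_j)\cdot(\dot p_i-\dot p_j)$ on velocity assignments $\dot p:V\to\mathbb R^3$. An *infinitesimal motion* of $(H,p)$ is a common zero of the $R_{ij}$ with $ij\in E(H)$.

For generic $p$, the graph $H$ is *rigid* if every infinitesimal motion is the restriction of an infinitesimal isometry of $\mathbb R^3$. Vertices $s,t$ are linked exactly when $R_{st}$ vanishes on all infinitesimal motions.

A *stress* is a vector $\omega\in\mathbb R^{E(H)}$ with $\sum\omega_{ij}R_{ij}=0$. Equivalently, $\sum_j\omega_{ij}(p_j-p_i)=0$ for each $i$. Its *stress matrix* is the Laplacian of $H$ with edge weights $\omega$.

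For a nonempty multigraph $M$, put

$$f(M)=6(|V(M)|-1)-5|E(M)|,\qquad \operatorname{def}(M)=\max_{\mathcal Q}f(M/\mathcal Q)\ge0,$$

where $\mathcal Q$ ranges over the partitions of $V(M)$. Thus $(\star)$ says that $f(M/\mathcal Q)<0$ whenever $|\mathcal Q|\ge2$.

We use four known results.

**(F1)** (Gortler, Healy and Thurston [4].) If one generic framework of $H$ is globally rigid, then all are. In that case, if $H$ has $n\ge5$ vertices, each generic framework has a stress matrix of rank $n-4$.

**(F2)** (Hendrickson [5].) A globally rigid graph on at least five vertices is rigid and 4-connected.

**(F3)** (Connelly [1].) If $p$ is generic and $q$ is equivalent to $p$, then every stress of $(H,p)$ is a stress of $(H,q)$.

We recall the reason for (F3). Let $\ell$ be the squared edge length map. The point $\ell(p)=\ell(q)$ is a generic point of the Zariski closure of the image of $\ell$. The tangent space there equals the image of $d\ell_p$ and contains the image of $d\ell_q$. The stress spaces are the annihilators of these two images.

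**(F4)** (The Molecular Theorem [12, 7].) If $G$ has minimum degree at least two, the infinitesimal motions of a generic framework of $G^2$ form a space of dimension $6+\operatorname{def}(G)$.

## 3. Counting

For every partition $\mathcal Q$ of $V(M)$,

$$f(M)=f(M/\mathcal Q)+\sum_{Q\in\mathcal Q}f(M[Q]).\tag{1}$$

Call $M$ *sparse* if $f\ge0$ on all nonempty subgraphs, and *strictly sparse* if $f>0$ on all subgraphs with at least two vertices. By (1), a sparse $M$ has $\operatorname{def}(M)=f(M)$. If $M$ is strictly sparse, only the partition into singletons attains $\operatorname{def}(M)$, and $M$ has no parallel edges or triangles.

**Lemma 4.** *Every multigraph $M$ has a partition $\mathcal Q$ such that $M/\mathcal Q$ is strictly sparse and $\operatorname{def}(M[Q])=0$ for all $Q\in\mathcal Q$.*

*Proof.* Among the partitions maximizing $f(M/\mathcal Q)$, choose one with the fewest classes. By (1), refining a class $Q$ by a partition $\mathcal R$ adds $f(M[Q]/\mathcal R)$ to the value. This number is therefore at most $0$. Merging a set $\mathcal S$ of at least two classes subtracts $f((M/\mathcal Q)[\mathcal S])$, which is therefore positive. ∎

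**Lemma 5.** *Let $M$ have minimum degree at least two, and mark $m$ of its vertices. If $f(M)>2m-6$, then some edge joins two unmarked vertices of degree two.*

*Proof.* Let $M$ have $k$ vertices, $e$ edges, and $i$ unmarked vertices of degree two. Counting degrees gives $2e\ge3k-i-m$. If no two of these $i$ vertices are adjacent, then $e\ge2i$. Hence
$$5e\ge2(3k-i-m)+2i=6k-2m,$$
that is, $f(M)\le2m-6$. ∎

## 4. Motions of bodies

From now on $p$ is generic. Whenever we add vertices, we extend $p$ generically.

### Screws

Let $\Lambda=\bigwedge^2\mathbb R^4$, with the nondegenerate symmetric form $\langle S,S'\rangle=S\wedge S'\in\bigwedge^4\mathbb R^4\cong\mathbb R$. Orthogonal complements in $\Lambda$ refer to this form. For vertices $u,v$ write

$$\hat v=(p_v,1),\qquad [uv]=\hat u\wedge\hat v,\qquad \operatorname{St}(v)=\hat v\wedge\mathbb R^4=\{S:S\wedge\hat v=0\}.$$

We use the same notation for points of $\mathbb R^3$. The *star* $\operatorname{St}(v)$ has dimension three and equals its orthogonal complement. For $u\neq v$ we have $\operatorname{St}(u)\cap\operatorname{St}(v)=\mathbb R[uv]$.

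As usual, $\Lambda$ is identified with the space of infinitesimal isometries of $\mathbb R^3$. The velocity field $\tau_S$ of $S$ is defined by $\tau_S(x)\cdot(x-y)=\langle S,[xy]\rangle$ for all points $x,y$. It vanishes at $x$ exactly when $S\in\operatorname{St}(x)$. If $i$ moves according to $S$ and $j$ according to $S'$, then

$$R_{ij}(\dot p)=\langle S-S',[ij]\rangle.\tag{2}$$

A *motion* of $(G,\mathcal P)$ is a family $(S_X)_{X\in\mathcal P}$ in $\Lambda$ such that $S_X-S_Y\in\mathbb R[xy]$ for every hinge $xy$ with $x\in X$ and $y\in Y$. Let $\operatorname{Mot}(G,\mathcal P)$ be the space of motions.

A motion defines an infinitesimal motion of $H(G,\mathcal P)$ in which $N[X]$ moves according to $S_X$. Every infinitesimal motion arises this way, because complete graphs are rigid. The correspondence is bijective if $|N[X]|\ge3$ for all $X$.

**Lemma 6.** $\dim\operatorname{Mot}(G,\mathcal P)=6+\operatorname{def}(G/\mathcal P)$.

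*Proof.* Form $G^+$ by adding two new vertices to each body and making each enlarged body a clique. By (F4), the motions of $G^+$ with singleton bodies form a space of dimension $6+\operatorname{def}(G^+)$.

Such a motion is constant on each triangle $xyz$, since $[xy],[yz],[zx]$ are independent. It is therefore constant on each enlarged body, and the space is isomorphic to $\operatorname{Mot}(G,\mathcal P)$.

A partition attaining $\operatorname{def}(G^+)$ splits no triangle. Otherwise, merging the two or three classes that meet the triangle would increase $f$ by at least $10-6$ or $15-12$. So the partition splits no enlarged body, and $\operatorname{def}(G^+)=\operatorname{def}(G/\mathcal P)$. ∎

For distinct bodies $U,W$, the space of *relative motions* is
$$T(U,W)=\{S_U-S_W:S\in\operatorname{Mot}(G,\mathcal P)\}.$$
The constant motions form a six-dimensional space, so

$$\dim T(U,W)\le\operatorname{def}(G/\mathcal P).\tag{3}$$

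**Lemma 7.** *If $T(U,W)\ne\Lambda$ and $v\in U\cup W$, then $\operatorname{St}(v)\not\subseteq T(U,W)$.*

*Proof.* Write $T=T(U,W)$ and assume $v\in W$. Add new isolated vertices $u'$ to $U$ and $v'$ to $W$. This does not change $T$. Decomposable bivectors span $\Lambda$ and the new points are generic, so $[u'v']\notin T$.

Adding the hinge $u'v'$ therefore leaves exactly the motions with $S_U=S_W$. Adding the hinge $u'v$ instead gives the same multigraph, so by Lemma 6 it gives a motion space of the same dimension. Hence $[u'v]\notin T$, although $[u'v]\in\operatorname{St}(v)$. ∎

### Chains

A *chain* consists of four distinct bodies $U,A,B,W$, where $A$ and $B$ have degree two in $G/\mathcal P$, joined by hinges

$$ua,\quad xy,\quad bv\qquad(u\in U;\ \ a,x\in A;\ \ y,b\in B;\ \ v\in W).$$

We allow $x=a$ and we allow $y=b$. For a chain we use the following notation.

- $(G_0,\mathcal P_0)$ is obtained by deleting the bodies $A$ and $B$.
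- $\rho:\operatorname{Mot}(G_0,\mathcal P_0)\to\Lambda$ is the map $S\mapsto S_U-S_W$, and $T$ is its image.
- $L=\operatorname{span}([ua],[xy],[bv])$.
- $\mathbb F$ is the field generated by the coordinates of the vertices of $G_0$. The space $T$ is defined over $\mathbb F$.

The coordinates of the distinct vertices among $a,x,y,b$ are algebraically independent over $\mathbb F$. So a polynomial in them with coefficients in $\mathbb F$ is nonzero at $p$ if it is nonzero at some placement. That placement may put $x$ at $a$ and $y$ at $b$. We call this argument *specialization*.

For example, specialization shows that $\dim L=3$. Restriction therefore gives an isomorphism

$$\operatorname{Mot}(G,\mathcal P)\cong\rho^{-1}(L).\tag{4}$$

Since two bodies and three hinges are deleted, we also have

$$f(G_0/\mathcal P_0)=f(G/\mathcal P)+3.\tag{5}$$

The next lemma is our special-position step. As in [12], it rests on the fact that the six edge lines of a tetrahedron span $\Lambda$.

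**Lemma 8.** *For a chain, let $T'\subseteq\Lambda$ be a subspace defined over $\mathbb F$, with $\dim T'\ge3$ and $T'\notin\{\operatorname{St}(u),\operatorname{St}(v)\}$. Then $T'+L=\Lambda$.*

*Proof.* By specialization, it suffices to find $\alpha,\beta\in\mathbb R^4$ such that $T'$ and the bivectors $\hat u\wedge\alpha$, $\alpha\wedge\beta$, $\beta\wedge\hat v$ span $\Lambda$. Such vectors can then be perturbed and rescaled to have last coordinate $1$.

Choose a three-dimensional $T''\subseteq T'$ other than the two stars, and let $\pi:\Lambda\to\Lambda/T''$ be the quotient map. Both stars have nonzero image. Their sum has dimension five, so its image has dimension at least two. For general $\alpha,\beta$, the vectors $\pi(\hat u\wedge\alpha)$ and $\pi(\beta\wedge\hat v)$ therefore span a plane $\Pi$, and $\hat u,\hat v,\alpha,\beta$ is a basis of $\mathbb R^4$.

Now slide the two points along the outer hinge lines, replacing $\alpha$ by $\alpha+\lambda\hat u$ and $\beta$ by $\beta+\mu\hat v$. The outer bivectors do not change, and the middle one becomes

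$$\alpha\wedge\beta+\lambda\,\hat u\wedge\beta+\mu\,\alpha\wedge\hat v+\lambda\mu\,\hat u\wedge\hat v.$$

If its image lay in $\Pi$ for all $\lambda,\mu$, then all six basis bivectors would map into $\Pi$. This is impossible, because $\dim\Lambda/T''=3$. ∎

## 5. Linked pairs

**Proposition 9.** *If $G/\mathcal P$ is strictly sparse, then every linked pair of $H(G,\mathcal P)$ is an edge of $H(G,\mathcal P)$.*

*Proof.* Take a counterexample with the fewest bodies, and write $M=G/\mathcal P$. Let $s\in X$ and $t\in Y$ be linked and nonadjacent, where $X,Y\in\mathcal P$. Then $X\ne Y$. By (2), the functional
$$\varphi(S)=\langle S_X-S_Y,[st]\rangle$$
vanishes on all motions. Deleting bodies other than $X,Y$ preserves strict sparsity and keeps $s,t$ nonadjacent. By minimality, $\varphi$ is nonzero on the motion space after any such deletion.

*Step 1: $M$ has minimum degree at least two.* If a body other than $X,Y$ had degree at most one, every motion of the remaining bodies would extend to it. Then $\varphi$ would still vanish after its deletion, a contradiction.

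By symmetry it remains to consider $X$. It is not isolated, since otherwise $S_X$ would be arbitrary. Suppose it has a single hinge $zz'$, with $z\in X$ and $z'$ in a body $Z$. Setting $S_X=[zz']$ and all other screws to zero gives a motion, so $\langle[zz'],[st]\rangle=0$. By genericity, $z=s$ or $z'=t$. Since $t\notin N[X]$, we have $z=s$. Thus $s\in N[Z]$, and so $t\notin N[Z]$.

Merge $X$ and $Z$. The new multigraph is $M-X$, which is strictly sparse. The pair $s,t$ stays linked because the graph $H(G,\mathcal P)$ only gains edges. It stays nonadjacent because $t\notin N[X]\cup N[Z]$. This contradicts minimality.

*Step 2: deleting a chain.* Mark $X$ and $Y$. Since $f(M)>0$, Lemma 5 gives adjacent unmarked bodies $A,B$ of degree two. As $M$ has no parallel edges or triangles, they lie in a chain $U,A,B,W$. By (4), (5) and Lemma 6, the subspace $\rho^{-1}(L)$ has codimension three in $\operatorname{Mot}(G_0,\mathcal P_0)$. Hence

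$$\dim(T\cap L)=\dim T-3.$$

Merging $U$ and $W$ lowers $\operatorname{def}(M)$, because $M$ is strictly sparse. By Lemma 6, some motion of $(G,\mathcal P)$ therefore has $S_U\ne S_W$. So $T\cap L\neq0$ and $\dim T\ge4$.

On $\operatorname{Mot}(G_0,\mathcal P_0)$, the functional $\varphi$ is nonzero and is defined over $\mathbb F$. It vanishes on $\rho^{-1}(L)$, which contains $\ker\rho$. Hence $T'=\rho(\ker\varphi)$ is a hyperplane of $T$, is defined over $\mathbb F$, and contains $T\cap L$. It follows that $\dim T'\ge3$ and

$$\dim(T'+L)=(\dim T-1)+3-(\dim T-3)=5.$$

By Lemma 8, $T'$ is $\operatorname{St}(u)$ or $\operatorname{St}(v)$. Then $T$ has dimension four and contains that star. This contradicts Lemma 7 for $(G_0,\mathcal P_0)$. ∎

**Proof of Theorem 3.** Two vertices of a rigid subgraph are linked. For the converse, apply Lemma 4 to $G/\mathcal P$, and let $\mathcal P^*$ be the resulting coarsening of $\mathcal P$.

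Let $Z\in\mathcal P^*$. By Lemma 6, every motion of $G[Z]$, partitioned by the bodies of $\mathcal P$, is constant. Hence the union of the cliques $K(N[X])$ over the bodies $X\subseteq Z$ is a rigid subgraph of $H(G,\mathcal P)$ with vertex set $N[Z]$.

If $s,t$ are linked in $H(G,\mathcal P)$, they are linked in its supergraph $H(G,\mathcal P^*)$. By Proposition 9, they lie in $N[Z]$ for some $Z\in\mathcal P^*$. ∎

**Corollary 10.** *In any partitioned graph, if $v\in U\cup W$ and $T(U,W)\subseteq\operatorname{St}(v)$, then $\dim T(U,W)\le1$.*

*Proof.* Assume $v\in W$, and add to $U$ a new vertex $s$ that is isolated in $G$. By (2), $s$ and $v$ are linked. The proof of Theorem 3 gives $Z\in\mathcal P^*$ with $s,v\in N[Z]$, and every motion is constant on the bodies in $Z$. Since $s$ is isolated, $U\subseteq Z$.

If $v\in Z$, then $T(U,W)=0$. Otherwise there is a hinge $zv$ with $z\in Z$, and $T(U,W)\subseteq\mathbb R[zv]$. ∎

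## 6. An overbraced chain has a unique shape

In this section we fix a chain with $\dim T\le2$.

**Lemma 11.** *There is $w\in(T+L)^\perp$ with $\langle w,w\rangle\ne0$.*

*Proof.* Choose a two-dimensional space $\widetilde T\supseteq T$, defined over $\mathbb F$, that lies in neither $\operatorname{St}(u)$ nor $\operatorname{St}(v)$. If $\dim T=2$, then $T$ itself works, by Corollary 10 for $(G_0,\mathcal P_0)$. Otherwise, extend $T$ by rational vectors outside the two stars.

Let $S_1,S_2$ be a basis of $\widetilde T$ with coordinates in $\mathbb F$. Define $w$ by

$$\langle w,S\rangle=\det(S_1,S_2,[ua],[xy],[bv],S)\qquad(S\in\Lambda).$$

Then $w\perp T+L$, and $\langle w,w\rangle$ is a polynomial over $\mathbb F$ in the positions of $a,x,y,b$. By specialization, it suffices to show that it is nonzero when $x=a$, $y=b$, and $a,b$ are general points.

First, $\widetilde T\cap\operatorname{St}(b)=0$ for general $b$. Indeed, a nonzero element of this intersection is a decomposable bivector representing a line through $b$. If the quadratic form $\langle S,S\rangle$ is not identically zero on $\widetilde T$, then $\widetilde T$ represents at most two projective lines. If it is identically zero, then $\widetilde T$ represents a pencil of coplanar lines. In both cases a general point lies on none of them.

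Since $\operatorname{St}(b)^\perp=\operatorname{St}(b)$, the pairing maps $\operatorname{St}(b)$ onto the dual space $\widetilde T^*$. Since $\widetilde T\not\subseteq\operatorname{St}(u)$, the bivector $[ub]$ gives a nonzero functional on $\widetilde T$ for general $b$. So for general $a,b$, the pair $[ub],[ab]$ gives a basis of $\widetilde T^*$. By symmetry, so does the pair $[av],[ab]$.

At this placement,
$$L^\perp=\operatorname{span}([ub],[ab],[av]).$$
This space maps onto $\widetilde T^*$, so $(\widetilde T+L)^\perp$ has dimension one. The five vectors defining $w$ are therefore independent, and $w\neq0$.

Write $w=\alpha[ub]+\beta[ab]+\gamma[av]$. Since $w\perp\widetilde T$, the two bases of $\widetilde T^*$ force $\gamma\ne0$ and $\alpha\ne0$. Hence
$$\langle w,w\rangle=2\alpha\gamma\,\langle[ub],[av]\rangle\ne0.\qquad∎$$

**Proposition 12.** *If $q$ is equivalent to $p$ on $H(G,\mathcal P)$, then $p$ and $q$ give the same distance to every pair in $\{u,a,x,y,b,v\}$.*

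*Proof.* The sets $\{u,a,x,y\}$ and $\{x,y,b,v\}$ are cliques, so only pairs in $\{u,a\}\times\{b,v\}$ need attention.

Take $w$ from Lemma 11. The vectors $\hat u,\hat a,\hat b,\hat v$ form a basis, and $w$ is orthogonal to $[ua]$ and $[bv]$. Therefore

$$w=\sum_{i\in\{u,a\}}\ \sum_{j\in\{b,v\}}c_{ij}[ij].$$

We have $\langle w,w\rangle=2(c_{ub}c_{av}-c_{uv}c_{ab})\langle[ub],[av]\rangle$. So the $2\times2$ matrix $c=(c_{ij})$ is nonsingular.

*Constructing a stress.* Put $R=\sum c_{ij}R_{ij}$, and consider the subgraphs

$$H_0=\bigcup_{X\ne A,B}K(N[X]),\qquad H_1=K(\{u,a,x,y\})\cup K(\{x,y,b,v\}),$$

where neighbourhoods are taken in $G$.

An infinitesimal motion of $H_0$ gives screws $S_X$ that form a motion of $(G_0,\mathcal P_0)$. Since $u,a\in N[U]$ and $b,v\in N[W]$, equation (2) shows that $R$ takes the value $\langle S_U-S_W,w\rangle=0$ on it. An infinitesimal motion of $H_1$ gives two screws whose difference is a multiple of $[xy]$, so $R$ vanishes on it too. Hence there are weights $\omega^0,\omega^1$ with

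$$R=\sum_{ij\in E(H_0)}\omega^0_{ij}R_{ij}=\sum_{ij\in E(H_1)}\omega^1_{ij}R_{ij}.\tag{6}$$

Extend both by zero. Then $\omega=\omega^1-\omega^0$ is a stress for $p$, and by (F3) it is a stress for $q$. This remains true if we compose $q$ with an isometry. Writing $\delta=q-p$, we get

$$\sum_j\omega_{ij}(\delta_j-\delta_i)=0\quad\text{for every vertex }i.\tag{7}$$

Up to reversing the chain, there are three cases.

*Case 1: $x=a$ and $y=b$.* Only the pair $uv$ is in question. From $w\perp[ab]$ we get $c_{uv}=0$. Hence $c_{av}\ne0$, and we may take $\omega^1=c$ in (6).

Normalize $q$ so that $\delta=0$ on the clique $N[U]$. This clique contains $a$ and all its neighbours in $H_0$. So (7) at $a$ reads
$$c_{ab}\delta_b+c_{av}\delta_v=0.$$
For any vertex $z$,

$$\bigl(|q_z-p_u|^2-|p_z-p_u|^2\bigr)-\bigl(|q_z-p_a|^2-|p_z-p_a|^2\bigr)=2\,\delta_z\cdot(p_a-p_u).$$

For $z=b$ the left side is zero, because $ub$ and $ab$ are edges. So $\delta_b$ is orthogonal to $p_a-p_u$, and hence so is $\delta_v$. Now take $z=v$. Since $av$ is an edge, the distance between $u$ and $v$ is preserved.

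In the other two cases, normalize $q$ so that $\delta=0$ on $\{u,a,x,y\}$. Write $\bar z$ for the class of $p_z-p_v$ in the plane $\mathbb R^3/\mathbb R(p_b-p_v)$. The vectors $\bar u,\bar a$ are independent.

*Case 2: $x\ne a$ and $y=b$.* The vertex $x$ lies on no edge of $H_0$, so $\omega=\omega^1$ on the edges at $x$. Comparing coefficients of $\dot p_v$ in (6) gives
$$c_{uv}\bar u+c_{av}\bar a=\omega_{xv}\bar x.$$
The left side is nonzero because $c$ is nonsingular, so $\omega_{xv}\ne0$. Equation (7) at $x$ reads $\omega_{xv}\delta_v=0$. Thus $\delta_v=0$, and $q=p$ on the whole set.

*Case 3: $x\ne a$ and $y\ne b$.* Neither $x$ nor $y$ lies on an edge of $H_0$. Comparing coefficients of $\dot p_b$ and $\dot p_v$ in (6) gives
$$c_{uj}\bar u+c_{aj}\bar a=\omega_{xj}\bar x+\omega_{yj}\bar y\qquad(j=b,v).$$
The two left sides are independent, so the matrix $(\omega_{ij})$ with $i\in\{x,y\}$ and $j\in\{b,v\}$ is nonsingular. Equation (7) at $x$ and $y$ reads
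$$\omega_{ib}\delta_b+\omega_{iv}\delta_v=0\qquad(i=x,y).$$
Thus $\delta_b=\delta_v=0$. ∎

## 7. Proof of Theorem 2

Connectivity enters through the following lemma. The idea of shrinking a path to rule out a reflection is taken from Jordán and Villányi [13].

**Lemma 13.** *Let $H$ be 4-connected, and let $C_1,C_2$ be vertex sets of cliques with $|C_1\cap C_2|\ge3$. If $H\cup K(C_1\cup C_2)$ is globally rigid, then so is $H$.*

*Proof.* By (F1), it suffices to find one generic $p$ such that every $q$ equivalent to $p$ on $H$ is congruent to $p$ on $C_1\cup C_2$. Any generic $p$ works if $|C_1\cap C_2|\ge4$ or if one set contains the other.

Otherwise, choose $s\in C_1\setminus C_2$ and $t\in C_2\setminus C_1$. By 4-connectivity, some path from $s$ to $t$ avoids the triangle $C_1\cap C_2$. Choose a generic $p$ in which this path has total length less than $1$ and lies at distance more than $1$ from the plane of the triangle.

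Let $q$ be equivalent to $p$, normalized to equal $p$ on $C_1$. On $C_2$, it equals either $p$ or the reflection of $p$ in that plane. The reflection would give $|q_s-q_t|>2$, which the path forbids. ∎

Write $H=H(G,\mathcal P)$ and $M=G/\mathcal P$.

### Sufficiency

Suppose $H$ is 4-connected and $M$ satisfies $(\star)$. We use induction on $|\mathcal P|$. If $|\mathcal P|=1$, then $H$ is complete.

Let $|\mathcal P|\ge2$. Merging two bodies preserves all the hypotheses. So by induction,

$$H\cup K(N[X]\cup N[Y])\ \text{ is globally rigid for all distinct }X,Y\in\mathcal P.\tag{8}$$

If two hinges join the same bodies $X,Y$, then $|N[X]\cap N[Y]|\ge3$, and Lemma 13 finishes the proof. So assume that $M$ is simple.

By $(\star)$, $f(M)<0$. Let $M'$ be a minimal nonempty subgraph with $f(M')<0$. Then:

- every nonempty proper subgraph of $M'$ is sparse;
- $f(M')\ge-5$, since deleting an edge raises $f$ by $5$;
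- $M'$ has minimum degree at least two, since deleting a vertex of degree at most one lowers $f$.

Lemma 5 with $m=0$ gives adjacent bodies $A,B$ of degree two in $M'$. Let $U$ and $W$ be their respective other neighbours in $M'$. Name the three hinges $ua,xy,bv$ as for a chain, and put $Z=\{u,a,x,y,b,v\}$.

We claim that every $q$ equivalent to a generic $p$ on $H$ preserves all distances in $Z$.

If $U=W$, any two of the three hinges are incident with a common body, so $Z$ is already a clique.

If $U\ne W$, let $(G',\mathcal P')$ consist of the bodies and hinges of $M'$. Then $H(G',\mathcal P')\subseteq H$, and $U,A,B,W$ is a chain of $(G',\mathcal P')$. For this chain, (3), (5) and sparsity give
$$\dim T\le\operatorname{def}(M'-A-B)=f(M')+3\le2.$$
Proposition 12 proves the claim.

It now suffices to show that $H\cup K(Z)$ is globally rigid. Consider the 4-connected graphs

$$H\cup K(Z)\ \subseteq\ H\cup K(Z\cup N[A])\ \subseteq\ H\cup K(Z\cup N[A]\cup N[B]).$$

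The last is globally rigid by (8), because $Z\subseteq N[A]\cup N[B]$. The set $Z$ shares the three vertices $x,y,v$ with $N[B]$, and the three vertices $u,x,y$ with $N[A]$. Two applications of Lemma 13 show that the middle graph, and then the first, is globally rigid.

### Necessity

For squares this direction is due to Jordán and Tanigawa [11]. We give a proof in the present generality.

Let $H$ be globally rigid, with $n$ vertices. By (F2), it is 4-connected and rigid. Since every $|N[X]|\ge3$, Lemma 6 gives $\operatorname{def}(M)=0$.

Suppose $(\star)$ fails, and merge bodies according to a violating partition. This only adds edges to $H$. So we may assume that $M$ has $k\ge2$ vertices and $e$ edges, with $f(M)=\operatorname{def}(M)=0$. Then $5e=6(k-1)$, which forces $k\ge6$. Also, $M$ is simple: by (1), merging two bodies joined by parallel hinges would make $f$ positive. Hence $\sum_X|N[X]|=n+2e$.

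The hinges at a body $X$ form a forest, so they are independent in the generic rigidity matroid. Extend them to a basis $E_X$ of $K(N[X])$, which has $3|N[X]|-6$ edges. Each hinge lies in two of these bases, so

$$\Bigl|\bigcup_XE_X\Bigr|\le3(n+2e)-6k-e=3n-6.$$

This union spans $E(H)$, which has rank $3n-6$. It is therefore a basis, and each of its fundamental circuits lies in a single clique $N[X]$. Consequently every stress of $H$ is a sum over $X$ of stresses supported on $K(N[X])$.

The stress matrix of such a summand annihilates the affine functions on the points of $N[X]$, so it has rank at most $|N[X]|-3$. Every stress matrix of $H$ thus has rank at most

$$n+2e-3k=n-\frac{3k+12}{5}\le n-6.$$

This contradicts (F1). Theorem 2 follows, and with it Theorem 1. ∎

## References

1. R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005), 549–563.
2. R. Connelly, T. Jordán and W. Whiteley, Generic global rigidity of body–bar frameworks, *J. Combin. Theory Ser. B* 103 (2013), 689–705.
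3. J. Cruickshank, Vertex splitting, global rigidity and nondegenerate equilibrium stresses, arXiv:2611.10919.
4. S. Gortler, A. Healy and D. Thurston, Characterizing generic global rigidity, *Amer. J. Math.* 132 (2010).
5. B. Hendrickson, Conditions for unique graph realizations, *SIAM J. Comput.* 21 (1992).
6. B. Jackson and T. Jordán, Rigid components in molecular graphs, *Algorithmica* 48 (2007).
7. B. Jackson and T. Jordán, On the rigidity of molecular graphs, *Combinatorica* 28 (2008), 645–658.
8. B. Jackson, T. Jordán and S. Villányi, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266.
9. D. J. Jacobs, Generic rigidity in three-dimensional bond-bending networks, *J. Phys. A* 31 (1998).
10. T. Jordán, C. Király and S. Tanigawa, Generic global rigidity of body-hinge frameworks, *J. Combin. Theory Ser. B* 117 (2016).
11. T. Jordán and S. Tanigawa, Globally rigid powers of graphs, *J. Combin. Theory Ser. B* 155 (2022).
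12. N. Katoh and S. Tanigawa, A proof of the molecular conjecture, *Discrete Comput. Geom.* 45 (2011); arXiv:0902.0236.
13. T. Jordán and S. Villányi, Globally linked pairs of vertices in generic frameworks, arXiv:2307.04451.
14. E. Ross, The rigidity of periodic body-bar frameworks on the three-dimensional fixed torus, arXiv:1203.6611.
15. On unique realisations of graphs under symmetry constraints, preprint, arXiv:2611.32559.
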